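\documentclass[oneside,11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\mg}{\mathfrak{mg}}
\newcommand{\Sep}{\mathsf S}
\newcommand{\addN}{\operatorname{add}(\mathcal N)}
\newcommand{\Extc}[1]{\Ext\!\big(#1,c_0\big)}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[Twisted sums for Corson and Valdivia compacta]{Twisted sums of $c_0$ and $C(K)$ for Corson and Valdivia compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B26, 46E15, 03E17}
\keywords{Twisted sums of Banach spaces; Corson compacta; Valdivia compacta; multiple gaps}

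\begin{document}

\begin{abstract}
We prove in ZFC that there is a nontrivial twisted sum of $c_0$ and $C(K)$ whenever $K$ is a nonmetrizable Corson compactum, a nonseparable Valdivia compactum, or a nonseparable compactum of weight $\omega_1$. We also find the exact set-theoretic condition under which this holds for all nonmetrizable Valdivia compacta.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to show, without additional axioms, that $c_0$ has a nontrivial twisted sum with $C(K)$ for every nonmetrizable Corson compactum $K$. All compact spaces are Hausdorff and all Banach spaces are real. A \emph{twisted sum} of $c_0$ and a Banach space $X$ is an exact sequence $0\to c_0\to Z\to X\to0$ of Banach spaces and bounded operators. It is \emph{trivial} when the copy of $c_0$ is complemented in $Z$, and $\Ext(X,c_0)=0$ means that all such sequences are trivial.

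Sobczyk's theorem gives $\Extc{C(K)}=0$ for metrizable $K$, and the converse was asked about in \cite{CCKY,CCY}. The earlier results closest to ours are these:
\begin{itemize}
\item $\Extc{C(K)}\ne0$ if $K$ is a Valdivia compactum failing the countable chain condition (ccc) \cite[Proposition~2]{Castillo}.
\item Correa and Tausk \cite[Theorem~3.1]{CT} proved that $\Extc{C(K)}\ne0$ for Corson compacta of weight at least $\mathfrak c$. This settles the Corson case under the continuum hypothesis (CH) or Martin's axiom (MA). Their tool is a criterion involving biorthogonal systems of cardinality $\mathfrak c$ \cite[Theorem~2.3]{CT}.
\item Marciszewski and Plebanek \cite{MP} proved that $\Extc{C(2^{\omega_1})}=0$ under $\mathrm{MA}(\omega_1)$.
\item Avil\'es, Marciszewski and Plebanek \cite{AMP} proved that, under CH, $\Extc{C(K)}\ne0$ for all nonmetrizable $K$. In ZFC, they showed that $\Ext(X,c_0)\ne0$ if $X$ is nonseparable with monolithic dual ball, and that $\Extc{C(2^\kappa)}\ne0$ if some set of $\kappa$ reals has full outer measure.
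\end{itemize}
Whether the Corson case can be settled in ZFC is asked in \cite[Question~2]{Correa}. The difficulty comes from Corson compacta carrying a nonseparable measure, which exist exactly when $2^{\omega_1}$ is a union of $\omega_1$ null sets \cite{KvM}.

\smallskip

We now describe our results. In Section~\ref{sec:general} we consider an uncountable cardinal $\mg$, defined by means of the multiple gaps of Avil\'es and Todorcevic \cite{AT}. We prove that
\[\mg\le\min\{\mathfrak p,\addN\},\]
where $\mathfrak p$ is the pseudointersection number and $\addN$ is the additivity of Lebesgue measure. Theorem~\ref{thm:optimal} shows that $\mathfrak c$ can be replaced by $\mg$ in the criterion of Correa and Tausk, and by no smaller cardinal. In Section~\ref{sec:Corson} we prove that $\Extc{C(K)}\ne0$ for every nonmetrizable monolithic compactum, hence for every nonmetrizable Corson compactum, and for every nonseparable compactum of weight $\omega_1$ (Theorem~\ref{thm:Corson}). The idea is that, for such $K$, the triviality of all twisted sums would imply $\omega_1<\mg$, and this inequality rules out the measures that the triviality itself provides. In Section~\ref{sec:Valdivia} we show that a Valdivia compactum with $\Extc{C(K)}=0$ is separable and has weight less than $\mg$ (Theorem~\ref{thm:Valdivia}). Moreover, a nonmetrizable one exists if and only if $\omega_1<\mg$ (Corollary~\ref{cor:exact}).

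\section{General results}\label{sec:general}

We write $w(K)$ for the weight of $K$ and $M(K)$ for $C(K)^*$. ``Almost all'' means ``all but finitely many'', and $\subset^*$, $\le^*$, $<^*$ have the corresponding meanings. We use the following facts about cardinal characteristics.
\begin{itemize}
\item The bounding number $\mathfrak b$ is regular, $\addN\le\mathfrak b\le\mathfrak c$, and there is an unbounded $<^*$-increasing $\mathfrak b$-sequence of increasing functions in $\omega^\omega$.
\item Fix $h\in\omega^\omega$ with $1\le h(n)\to\infty$. Then $\kappa<\addN$ if and only if any $\kappa$ functions in $\omega^\omega$ can be \emph{localized}: there are sets $\Phi(n)$ with $|\Phi(n)|\le h(n)$ such that each of the functions satisfies $f(n)\in\Phi(n)$ for almost all $n$ \cite[Theorem~2.3.9]{BJ}.
\item The cardinal $\mathfrak p$ is the least length of a $\subset^*$-decreasing sequence of infinite subsets of $\omega$ with no infinite pseudointersection \cite{MS}. If $\kappa<\mathfrak p$, then $\mathrm{MA}(\kappa)$ holds for $\sigma$-centered posets \cite{Bell}.
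\end{itemize}

\begin{defin}
Families $\mathcal A_0,\dots,\mathcal A_k$ of subsets of a countable set are \emph{orthogonal} if $a\cap b$ is finite whenever $a\in\mathcal A_i$, $b\in\mathcal A_j$ and $i\ne j$. They are \emph{separated} if there are sets $c_0,\dots,c_k$ with $\bigcap_jc_j=\emptyset$ and $a\subset^*c_j$ for all $a\in\mathcal A_j$. For $k\ge1$ and $\kappa$ infinite, $\Sep_k(\kappa)$ is the statement that any $k+1$ orthogonal families of cardinality at most $\kappa$ are separated. We let $\mg$ be the least $\kappa$ such that $\Sep_k(\kappa)$ fails for every $k$.
\end{defin}

In the language of \cite{AT}, $\Sep_k(\kappa)$ says that there is no $(k+1)$-gap of $\kappa$-generated ideals. It is proved there that $\mathrm{MA}(\kappa)$ implies $\Sep_2(\kappa)$. Countable orthogonal families are always separated, so $\mg\ge\omega_1$. Almost disjoint families which cannot be separated play a similar role in \cite{AMP}. We begin with a convenient form of $\Sep_k(\kappa)$.

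\begin{lem}\label{lem:graph}
Assume $\Sep_k(\kappa)$. Let $(\Lambda_n)_{n\in\omega}$ be finite graphs without loops and, for $\xi<\kappa$, let $x_\xi(n)\in\Lambda_n$ be defined for almost all $n$. Suppose that, for all $\xi,\eta$, the vertices $x_\xi(n)$ and $x_\eta(n)$ are adjacent for only finitely many $n$. Then there are sets $V_n\subset\Lambda_n$, containing no $k+1$ pairwise adjacent vertices, such that for each $\xi$ we have $x_\xi(n)\in V_n$ for almost all $n$.
\end{lem}
\begin{proof}
Let $N$ be the set of tuples $(n,v_0,\dots,v_k)$ with $v_0,\dots,v_k$ pairwise adjacent in $\Lambda_n$. Let $a_{j,\xi}$ consist of the tuples with $v_j=x_\xi(n)$. The families $\{a_{j,\xi}:\xi<\kappa\}$, $j\le k$, are orthogonal, so they are separated by some $c_0,\dots,c_k$. Let $V_n$ consist of those $v\in\Lambda_n$ such that, for each $j$, every $(n,v_0,\dots,v_k)\in N$ with $v_j=v$ belongs to $c_j$. These sets have the required properties.
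\end{proof}

The first two parts of the next proof are variations on the tree-like gaps in \cite[Section~4]{AT}.

\begin{prop}\label{prop:cardinals}
If $\Sep_k(\kappa)$ holds, then $\kappa<\addN$ and $\kappa<\mathfrak p$. Thus $\mg\le\min\{\mathfrak p,\addN\}$.
\end{prop}
\begin{proof}
\emph{Step 1: $\kappa<\mathfrak b$.} Otherwise $\Sep_k(\mathfrak b)$ holds. Let $(g_\xi)_{\xi<\mathfrak b}$ be an unbounded $<^*$-increasing sequence of increasing functions, and choose distinct $x_\xi\in2^\omega$. Let $\Delta(x,y)$ denote the first place where two sequences differ, if there is one. Let $N$ be the set of tuples $(t,n_0,\dots,n_k)$ with $t\in2^{<\omega}$ and $|t|>n_0>\dots>n_k$, and put
\[a_{j,\xi}=\big\{(t,n_0,\dots,n_k)\in N:\Delta(t,x_\xi)=n_j,\ |t|\le g_\xi(n_j)\big\}.\]
If $i<j$, a tuple in $a_{i,\xi}\cap a_{j,\eta}$ has $n_j=\Delta(x_\xi,x_\eta)$, so $|t|\le g_\eta(\Delta(x_\xi,x_\eta))$. Hence the families $\{a_{j,\xi}:\xi<\mathfrak b\}$ are orthogonal. Let $c_0,\dots,c_k$ separate them.

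There are $m\in\omega$ and a cofinal $Y\subset\mathfrak b$ such that, for $\xi\in Y$ and $j\le k$, every tuple in $a_{j,\xi}$ with $|t|\ge m$ lies in $c_j$. Let $\mathcal T$ be the tree of finite initial segments of the $x_\xi$, $\xi\in Y$. Discarding fewer than $\mathfrak b$ indices, we may assume that $Y_s=\{\xi\in Y:s\subset x_\xi\}$ is cofinal for every $s\in\mathcal T$. Then $\mathcal T$ is perfect. So there is $\psi\in\omega^\omega$ such that, for each $n$, every branch of $\mathcal T$ contains a splitting node with length in $[n,\psi(n)]$.

We claim that for each $j\le k+1$ and $s\in\mathcal T$ there are $t\supset s$, integers $|t|>n_0>\dots>n_{j-1}\ge|s|$ and $\xi_0,\dots,\xi_{j-1}\in Y$ with
\[\Delta(t,x_{\xi_i})=n_i,\qquad|t|\le g_{\xi_i}(n_i)\qquad(i<j).\]
For $j=0$ take $t=s$. Assume the claim for $j$, and let $\varphi$ be an increasing function such that $t$ can be chosen with $|t|\le\varphi(n)$ whenever $|s|=n+1$. Fix $s\in\mathcal T$. As $\{g_\xi:\xi\in Y_s\}$ is unbounded, there are $\xi_j\in Y_s$ and $n\ge|s|$ with $g_{\xi_j}(n)\ge\varphi(\psi(n))$. Pick $n_j\in[n,\psi(n)]$ such that $x_{\xi_j}|n_j$ splits, and apply the claim for $j$ to its immediate successor off $x_{\xi_j}$. The resulting $t$ satisfies $\Delta(t,x_{\xi_j})=n_j$ and $|t|\le\varphi(n_j)\le g_{\xi_j}(n_j)$. This proves the claim. Taking $j=k+1$ and $|s|\ge m$ gives a point of $\bigcap_ic_i$, a contradiction.

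\emph{Step 2: $\kappa<\addN$.} Let $f_\xi\in\omega^\omega$, $\xi<\kappa$. By Step~1, after finite modifications, all $f_\xi$ are pointwise bounded by one function. So the sets $\Lambda_n=\{f_\xi|(n+1):\xi<\kappa\}$ are finite. Call two elements of $\Lambda_n$ adjacent if they differ exactly in the last term. Lemma~\ref{lem:graph}, applied to $x_\xi(n)=f_\xi|(n+1)$, gives sets $V_n$. For $s\in\omega^{<\omega}$, let $\Phi_s(n)$ be the set of values $f(n)$ of the functions $f\supset s$ such that $f|(i+1)\in V_i$ for all $i\ge|s|$. Then $|\Phi_s(n)|\le k^{n+1}$. Enumerate $\omega^{<\omega}$ as $(s_i)_{i\in\omega}$. The sets $\Phi(n)=\bigcup_{i\le n}\Phi_{s_i}(n)$ localize the $f_\xi$, and $|\Phi(n)|\le(n+1)k^{n+1}$.

\emph{Step 3: $\kappa<\mathfrak p$.} Let $(a_\xi)_{\xi<\lambda}$, $\lambda\le\kappa$, be a $\subset^*$-decreasing sequence of infinite subsets of $\omega$. By Step~1 there is a partition of $\omega$ into finite intervals $J_n$ such that each $a_\xi$ meets almost all $J_n$. Let $\Lambda_n$ consist of the nonempty subsets of $J_n$, two being adjacent if neither contains the other. Apply Lemma~\ref{lem:graph} to $x_\xi(n)=a_\xi\cap J_n$. Each $V_n$ has at most $k$ minimal elements. Choosing a point in each, we get $B_n\subset J_n$ with $|B_n|\le k$ such that every $a_\xi$ meets almost all $B_n$. Take $\xi$ for which $q=\liminf_n|a_\xi\cap B_n|$ is least. The union of the sets $a_\xi\cap B_n$ having exactly $q$ elements is infinite, and by minimality it is almost contained in every $a_\eta$.
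\end{proof}

\begin{lem}\label{lem:singular}
If $\kappa$ is uncountable of countable cofinality and $\Sep_k(\lambda)$ holds for all infinite $\lambda<\kappa$, then $\Sep_k(\kappa)$ holds.
\end{lem}
\begin{proof}
Proposition~\ref{prop:cardinals} and the regularity of $\mathfrak b$ give $\kappa<\mathfrak b$. Let $\mathcal A_0,\dots,\mathcal A_k$ be orthogonal families on $\omega$ of size at most $\kappa$. Write $\mathcal A_j$ as an increasing union of families $\mathcal A_j^i$, $i\in\omega$, of size less than $\kappa$, and let $c_0^i,\dots,c_k^i$ separate $\mathcal A_0^i,\dots,\mathcal A_k^i$. There is a strictly increasing sequence $(m_i)$ such that each $a\in\mathcal A_j$ satisfies $a\setminus m_i\subset c_j^i$ for almost all $i$. Put $c_j=\bigcup_i\big(c_j^i\cap[m_i,m_{i+1})\big)$.
\end{proof}

By a \emph{chain} we mean a $\subset^*$-increasing $\omega_1$-sequence of subsets of a countable set. The next three lemmas will allow us to work with chains. The first and the third are standard constructions of coherent sequences, in the spirit of \cite{Walks}.

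\begin{lem}\label{lem:labels}
Given $g_\alpha\in\omega^\omega$, $\alpha<\omega_1$, there are $\ell_\alpha(n)\in\omega^{<\omega}$, of length at most $n+1$ and with last term $g_\alpha(n)$, such that for $\alpha<\beta$ the sequence $\ell_\alpha(n)$ is a proper initial segment of $\ell_\beta(n)$ for almost all $n$.
\end{lem}
\begin{proof}
We use recursion, requiring also that $n-|\ell_\alpha(n)|\to\infty$. Put $\ell_0(n)=\langle g_0(n)\rangle$. For $\beta>0$, take a nondecreasing sequence $(\beta_i)$ with $\sup_i(\beta_i+1)=\beta$. Choose $m_0<m_1<\cdots$ such that, for $n\ge m_i$, we have $n-|\ell_{\beta_i}(n)|\ge i$ and $\ell_{\beta_{i'}}(n)\subset\ell_{\beta_i}(n)$ for all $i'\le i$. For $m_i\le n<m_{i+1}$, obtain $\ell_\beta(n)$ by appending $g_\beta(n)$ to $\ell_{\beta_i}(n)$. For $n<m_0$, put $\ell_\beta(n)=\langle g_\beta(n)\rangle$.
\end{proof}

\begin{lem}\label{lem:chains}
If any $k+1$ orthogonal chains are separated, then $\Sep_k(\omega_1)$ holds.
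\end{lem}
\begin{proof}
We first show that $\mathfrak b>\omega_1$. Otherwise, let $(g_\alpha)_{\alpha<\omega_1}$ be an unbounded $<^*$-increasing sequence of increasing functions, and take $\ell_\alpha(n)$ from Lemma~\ref{lem:labels}. Let $(\sigma^i_0,\dots,\sigma^i_k)$, $i\in\omega$, enumerate the $(k+1)$-tuples of pairwise incomparable elements of $\omega^{<\omega}$. Put
\[a_{j,\alpha}=\big\{(n,i)\in\omega\times\omega:i\le g_\alpha(n),\ \sigma^i_j\subset\ell_\alpha(n)\big\}.\]
These sets have finite vertical sections, so $(a_{j,\alpha})_{\alpha<\omega_1}$ is a chain for each $j$. The chains are orthogonal, because $a_{0,\alpha},\dots,a_{k,\alpha}$ are pairwise disjoint. Let $c_0,\dots,c_k$ separate them. Call $\sigma\in\omega^{<\omega}$ \emph{$n$-heavy} if $(n,i)\in c_j$ for all $i,j$ with $\sigma^i_j=\sigma$. No $k+1$ pairwise incomparable sequences are $n$-heavy, so at most $k$ sequences of each length are.

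Fix $\alpha$. There are $m$ and an uncountable set $Y$ of ordinals above $\alpha$ such that, for $\delta\in Y$ and $n\ge m$, we have $\ell_\alpha(n)\subset\ell_\delta(n)$ and the $n$-th section of each $a_{j,\delta}$ is contained in that of $c_j$. The functions $g_\delta$, $\delta\in Y$, are increasing and form an unbounded family. So, after enlarging $m$, we have $\sup_{\delta\in Y}g_\delta(n)=\infty$ for all $n\ge m$. If $n\ge m$ and $\sigma^i_j=\ell_\alpha(n)$, pick $\delta\in Y$ with $g_\delta(n)\ge i$. Then $(n,i)\in a_{j,\delta}$, so $(n,i)\in c_j$. Thus $\ell_\alpha(n)$ is $n$-heavy for almost all $n$. Let $h(n)$ bound all terms of the finitely many $n$-heavy sequences of length at most $n+1$. Then $g_\alpha\le^*h$ for every $\alpha$, a contradiction.

Since $\mathfrak b>\omega_1$, if subsets $b_i$ of $\omega$, $i\in\omega$, are almost disjoint from $\omega_1$ given sets, then so is $\bigcup_i(b_i\setminus m_i)$ for a suitable sequence $(m_i)$. Now let $\mathcal A_j=\{a_{j,\alpha}:\alpha<\omega_1\}$, $j\le k$, be any orthogonal families. By recursion on $(\alpha,j)$ in lexicographic order, this observation yields sets $a'_{j,\alpha}$ with two properties. First, $a'_{j,\alpha}$ almost contains $a_{j,\alpha}$ and each $a'_{j,\beta}$ with $\beta<\alpha$. Second, for $i\ne j$, it is almost disjoint from the members of $\mathcal A_i$ and from the sets $a'_{i,\beta}$ already chosen. We obtain $k+1$ orthogonal chains, and any sets separating them separate the $\mathcal A_j$.
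\end{proof}

\begin{lem}\label{lem:index}
For every chain $(b_\alpha)_{\alpha<\omega_1}$ there are maps $\xi_\beta:b_\beta\to[0,\beta]$ such that, for $\alpha<\beta$, we have $\xi_\beta=\xi_\alpha$ at almost all points of $b_\alpha$ and $\xi_\beta>\alpha$ at almost all points of $b_\beta\setminus b_\alpha$.
\end{lem}
\begin{proof}
Let $\xi_0=0$. Let $\xi_{\beta+1}$ equal $\xi_\beta$ on $b_{\beta+1}\cap b_\beta$ and $\beta+1$ elsewhere. For limit $\beta$, take a strictly increasing sequence $(\beta_i)$ converging to $\beta$. Given $p\in b_\beta$, let $i$ be least with $p\in b_{\beta_i}$. Put $\xi_\beta(p)=\xi_{\beta_i}(p)$ if $i$ exists and either $i=0$ or $\xi_{\beta_i}(p)>\beta_{i-1}$. Otherwise put $\xi_\beta(p)=\beta$. For each $i$, the second alternative applies to only finitely many points with least index $i$. This gives both properties for $\alpha=\beta_i$, and the inductive hypothesis gives them for all $\alpha<\beta$.
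\end{proof}

We turn to Banach spaces. One has $\Ext(X,c_0)=0$ if and only if every bounded operator $T:X\to\ell_\infty/c_0$ lifts to a bounded operator $\widehat T:X\to\ell_\infty$ \cite[Proposition~1.4.f]{CG}. In that case the open mapping theorem provides a \emph{lifting constant} $r$: one can always take $\Vert\widehat T\Vert\le r\Vert T\Vert$.

A family $(\gamma_\alpha)_{\alpha<\kappa}$ in $X^*$ is \emph{weak*-null} if $(\gamma_\alpha(x))_\alpha\in c_0(\kappa)$ for all $x\in X$. It is \emph{point-countable} if for each $x$ we have $\gamma_\alpha(x)\ne0$ for only countably many $\alpha$. Case~(a) of the next theorem refines the arguments of \cite[Theorem~2.3]{CT} and \cite{AMP}. Case~(b) is what lets us treat compacta with no projectional structure.

\begin{teo}\label{thm:criterion}
Let $\Ext(X,c_0)=0$, with lifting constant $r$, and let $k\ge1$ and $C>0$ satisfy $k+1\ge2rC$. For $j\le k$ and $\alpha<\kappa$, let $x_{j,\alpha}\in X$ and $\gamma_{j,\alpha}\in X^*$ satisfy $\Vert\gamma_{j,\alpha}\Vert\le1=\gamma_{j,\alpha}(x_{j,\alpha})$ and
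\[\Big\Vert\sum_{j=0}^kx_{j,\alpha_j}\Big\Vert\le C\qquad\text{for all }\alpha_0,\dots,\alpha_k<\kappa.\]
Then $\Sep_k(\kappa)$ holds in each of the following cases:
\begin{itemize}
\item[(a)] each family $(\gamma_{j,\alpha})_{\alpha<\kappa}$ is weak*-null;
\item[(b)] $\kappa=\omega_1$ and each family $(\gamma_{j,\alpha})_{\alpha<\omega_1}$ is point-countable.
\end{itemize}
\end{teo}
\begin{proof}
Let $\{a_{j,\alpha}:\alpha<\kappa\}$, $j\le k$, be orthogonal families on $\omega$. In case~(a) we may assume $\kappa\le\mathfrak c$: otherwise the result for $\mathfrak c$ would contradict Proposition~\ref{prop:cardinals}. Take distinct $z_\alpha\in2^\omega$, and put $\Lambda_n=2^n$ and $\tau_\alpha(n)=z_\alpha|n$. In case~(b), Lemma~\ref{lem:chains} lets us assume that the families are chains. Put $\Lambda_n=\{0,\dots,n+1\}$ and choose a $<^*$-increasing sequence $(\tau_\alpha)_{\alpha<\omega_1}$ in $\prod_n\Lambda_n$, for instance the lengths of the sequences in Lemma~\ref{lem:labels}. In both cases let
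\begin{align*}
N&=\big\{(n,t_0,\dots,t_k):n\in\omega,\ t_0,\dots,t_k\in\Lambda_n\big\},\\
A_{j,\alpha}&=\big\{(n,t_0,\dots,t_k)\in N:n\in a_{j,\alpha},\ t_j=\tau_\alpha(n)\big\}.
\end{align*}
Any two of the sets $A_{j,\alpha}$ have finite intersection. We construct $T:X\to\ell_\infty(N)/c_0(N)$ with $\Vert T\Vert\le1$ such that
\begin{equation}\label{eq:T}
\text{every representative of $Tx$ tends to $\gamma_{j,\alpha}(x)$ along $A_{j,\alpha}$}
\end{equation}
for all $x$, $j$ and $\alpha$. In case~(b) we require this only for successor $\alpha$.

In case~(a), put $Tx=\sum_{j,\alpha}\gamma_{j,\alpha}(x)\,(\chi_{A_{j,\alpha}}+c_0(N))$. In case~(b), the sets
\[b_{j,\alpha}=\big\{(n,t_0,\dots,t_k)\in N:n\in a_{j,\alpha},\ t_j\le\tau_\alpha(n)\big\}\]
form $k+1$ orthogonal chains. Let $\xi_{j,\beta}$ be the maps given by Lemma~\ref{lem:index}. For $x\in X$, take $\beta$ with $\gamma_{j,\alpha}(x)=0$ for all $\alpha>\beta$ and all $j$. Let $T_jx$ be the class of the function equal to $\gamma_{j,\xi_{j,\beta}(p)}(x)$ at $p\in b_{j,\beta}$ and to $0$ elsewhere. By Lemma~\ref{lem:index} this class does not depend on $\beta$, so $T_j$ is linear. By orthogonality, $T=\sum_jT_j$ has norm at most $1$. Since $A_{j,\alpha+1}\subset^*b_{j,\alpha+1}\setminus b_{j,\alpha}$, for $\beta>\alpha$ we have $\xi_{j,\beta}=\alpha+1$ at almost all points of $A_{j,\alpha+1}$. This gives \eqref{eq:T}.

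Let $(\mu_p)_{p\in N}$ be the coordinate functionals of a lifting of $T$, with $\Vert\mu_p\Vert\le r$. Let $c_j$ be the set of $n$ for which there are $s\in\Lambda_n$ and $\alpha<\kappa$ such that $\mu_p(x_{j,\alpha})>\frac12$ for every $p=(n,t_0,\dots,t_k)$ with $t_j=s$. By \eqref{eq:T}, $a_{j,\alpha}\subset^*c_j$ for all $\alpha$; in case~(b), use $a_{j,\alpha}\subset^*a_{j,\alpha+1}$. If $n$ belonged to every $c_j$, with witnesses $s_j,\alpha_j$, then $p=(n,s_0,\dots,s_k)$ would satisfy
\[\frac{k+1}2<\mu_p\Big(\sum_{j=0}^kx_{j,\alpha_j}\Big)\le rC,\]
contrary to the choice of $k$. So the families are separated.
\end{proof}

\begin{cor}\label{cor:CK}
Let $K$ be compact with $\Extc{C(K)}=0$. There is $k\ge1$ with the following property. Suppose that $L_0,\dots,L_k$ are pairwise disjoint closed subsets of $K$. If each $M(L_j)$ contains a weak*-null family of $\kappa$ norm-one measures, then $\Sep_k(\kappa)$ holds. If each $M(L_j)$ contains a point-countable family of $\omega_1$ norm-one measures, then $\Sep_k(\omega_1)$ holds.
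\end{cor}
\begin{proof}
Take $k\ge4r$ and pairwise disjoint open sets $U_j\supset L_j$. For each of the given measures $\gamma_{j,\alpha}\in M(L_j)$ there is $x_{j,\alpha}\in C(K)$ of norm at most $2$, vanishing off $U_j$, with $\gamma_{j,\alpha}(x_{j,\alpha})=1$. Apply Theorem~\ref{thm:criterion} with $C=2$.
\end{proof}

For $\kappa=\mathfrak c$, statement (ii) below is \cite[Theorem~2.3]{CT}. We write $c_0(\ell_1(\kappa))$ for the $c_0$-sum of countably many copies of $\ell_1(\kappa)$.

\begin{teo}\label{thm:optimal}
For an infinite cardinal $\kappa$, the following are equivalent:
\begin{itemize}
\item[(i)] $\kappa\ge\mg$;
\item[(ii)] $\Ext(X,c_0)\ne0$ whenever $X$ has a biorthogonal system $(x_{n,\alpha},\gamma_{n,\alpha})_{n\in\omega,\alpha<\kappa}$ such that the functionals form a weak*-null family and the finite sums $\sum_ix_{n_i,\alpha_i}$, with distinct $n_i$, form a bounded set;
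\item[(iii)] $\Extc{c_0(\ell_1(\kappa))}\ne0$.
\end{itemize}
\end{teo}
\begin{proof}
Weak*-null families are bounded, so (i) implies (ii) by Theorem~\ref{thm:criterion} after rescaling. The unit vectors $e_{n,\alpha}$ of $c_0(\ell_1(\kappa))$ show that (ii) implies (iii). It remains to assume $\Sep_k(\kappa)$ and to lift an operator $T:c_0(\ell_1(\kappa))\to\ell_\infty/c_0$ with $\Vert T\Vert\le1$.

Choose rational-valued representatives $u_{n,\alpha}$ of $Te_{n,\alpha}$. For finite $F\subset\omega\times\kappa$ and $p\in\omega$, let $w_F(p)\in\ell_1$ have $n$-th coordinate $\max\{|u_{n,\alpha}(p)|:(n,\alpha)\in F\}$, where $\max\emptyset=0$. These are finitely supported nonnegative rational vectors. They increase with $F$, and $\limsup_p\Vert w_F(p)\Vert\le1$.

As $\kappa<\mathfrak b$, there are finite sets $\Lambda_p$ of such vectors, of norm at most $4/3$, with $w_F(p)\in\Lambda_p$ for almost all $p$. Call $w,w'\in\Lambda_p$ adjacent if $\Vert w\vee w'\Vert>4/3$. Since $w_F\vee w_G=w_{F\cup G}$, Lemma~\ref{lem:graph} applies and gives sets $V_p$. Among the elements of $V_p$ of norm at least $2/3$, choose a maximal pairwise adjacent set $Q_p$. Let $v_0(p)$ be its supremum, or $0$ if it is empty. Then $\Vert v_0(p)\Vert\le4k/3$. Moreover, $\Vert(w-v_0(p))^+\Vert\le2/3$ for all $w\in V_p$. This is clear if $\Vert w\Vert<2/3$ or $w\in Q_p$. Otherwise some $w'\in Q_p$ is not adjacent to $w$, and
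\[\Vert(w-w')^+\Vert=\Vert w\vee w'\Vert-\Vert w'\Vert\le2/3.\]

The vectors $\frac32(w_F(p)-v_0(p))^+$ have all the properties of the $w_F(p)$ that we used. Iterating and summing a geometric series, we get $v(p)\in\ell_1$ with $v(p)\ge0$, $\Vert v(p)\Vert\le4k$ and $\lim_p\Vert(w_F(p)-v(p))^+\Vert=0$ for every $F$. Truncate $u_{n,\alpha}(p)$ so that its absolute value is at most the $n$-th coordinate of $v(p)$. This changes $u_{n,\alpha}$ by a null sequence, and the new representatives define a lifting of norm at most $4k$.
\end{proof}

\section{Nontrivial twisted sums for Corson compacta}\label{sec:Corson}

Let $\Sigma(I)$ be the set of countably supported points of $\R^I$. A compact space $K$ is \emph{Corson} if it embeds in some $\Sigma(I)$. It is \emph{Valdivia} if it embeds in some $\R^I$ so that $K\cap\Sigma(I)$ is dense in $K$. It is \emph{monolithic} if $w(\overline A)\le|A|$ for every infinite $A\subset K$. Corson compacta are clearly monolithic. Our main result is the following theorem of ZFC.

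\begin{teo}\label{thm:Corson}
Let $K$ be a compact space. Then $\Extc{C(K)}\ne0$ in each of the following cases:
\begin{itemize}
\item[(a)] $K$ is monolithic and nonmetrizable; in particular, $K$ is a nonmetrizable Corson compactum;
\item[(b)] $K$ is nonseparable and $w(K)=\omega_1$.
\end{itemize}
\end{teo}

The proof has three ingredients. Liftings produce a measure with large support. Corollary~\ref{cor:CK} then gives $\omega_1<\addN$. Finally, this inequality makes supports of weight $\omega_1$ separable. The first ingredient is essentially an observation of Kubi\'s; see \cite[Section~2]{MP}.

\begin{lem}\label{lem:support}
Let $K$ be compact with $\Extc{C(K)}=0$. Every closed $L\subset K$ with $w(L)\le\omega_1$ is contained in the support of a measure on $K$. If there is an injective bounded operator $C(K)\to\ell_\infty/c_0$, then $K$ itself is the support of a measure.
\end{lem}
\begin{proof}
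Given $T:C(K)\to\ell_\infty/c_0$, let $(\mu_p)$ be the coordinate functionals of a lifting, and let $S$ be the support of $\sum_p2^{-p}|\mu_p|$. Then $f|_S=0$ implies $Tf=0$. If $T$ is injective, it follows that $S=K$. If $L\ne\emptyset$ and $w(L)\le\omega_1$, Parovi\v cenko's theorem \cite{Par} gives a continuous surjection $\phi:\beta\omega\setminus\omega\to L$. Taking $Tf=f\circ\phi\in C(\beta\omega\setminus\omega)=\ell_\infty/c_0$, we get $L\subset S$.
\end{proof}

\begin{lem}\label{lem:dichotomy}
Let $K$ be compact with $\Extc{C(K)}=0$, and let $S\subset K$ be closed, ccc and nonseparable. Suppose that every nonmetrizable closed subset of $S$ contains a closed set of weight $\omega_1$. Then $\omega_1<\mg$.
\end{lem}
\begin{proof}
Let $H$ be the set of points of $S$ with no metrizable neighborhood in $S$. The open set $S\setminus H$ has a base of separable sets and is ccc, so it is separable. Hence $H$ is infinite. With $k$ as in Corollary~\ref{cor:CK}, choose pairwise disjoint closed neighborhoods in $S$ of $k+1$ points of $H$. They contain closed sets $L_0,\dots,L_k$ of weight $\omega_1$. Each $C(L_j)$ is the union of an increasing $\omega_1$-sequence of proper closed subspaces. Norm-one functionals annihilating these subspaces form a point-countable family. So $\Sep_k(\omega_1)$ holds.
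\end{proof}

The third ingredient is a statement about measure algebras. It may be known to specialists, but we have no reference for it. The device of identifying nearby coordinates comes from the proof by Dow and Stepr\=ans \cite{DS} that the measure algebra of $2^{\mathfrak c}$ is $\sigma$-$n$-linked. We denote by $\PP$ the usual probability measure on any cube $2^J$, and we put $c(w)=w^{w^w}$ for integers $w\ge1$.

\begin{lem}\label{lem:sections}
Let $J$ be finite and let $\theta_1,\dots,\theta_w:J\to J'$ be right inverses of one map $J'\to J$. For every $W\subset2^J$,
\[\PP\big\{y\in2^{J'}:y\circ\theta_i\in W\text{ for }i=1,\dots,w\big\}\ge\PP(W)^{c(w)}.\]
\end{lem}
\begin{proof}
For $s\in J$, let $e_s(i)$ be the least $i'$ with $\theta_{i'}(s)=\theta_i(s)$. Then $\theta_i(s)=\theta_{i'}(s')$ if and only if $s=s'$ and $e_s(i)=e_s(i')$. Grouping the points $s$ according to the function $e_s$, write $2^J=\prod_eY_e$, with $q\le w^w$ factors. Choose independent uniformly distributed points $y_{e,i}\in Y_e$, $1\le i\le w$. The tuple $(y\circ\theta_i)_i$ has the same distribution as $\big((y_{e,e(i)})_e\big)_i$. So the probability in question is at least the probability that $(y_{e,i_e})_e\in W$ for all choices of the indices $i_e$. Jensen's inequality, applied once for each factor, bounds the latter from below by $\PP(W)^{w^q}$.
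\end{proof}

\begin{prop}\label{prop:separable}
If a compact space $S$ is the support of a measure and $w(S)<\addN$, then $S$ is separable.
\end{prop}
\begin{proof}
It suffices to show that a family $\mathcal B$ of fewer than $\addN$ nonzero elements of a probability algebra is a countable union of centered families. Indeed, applying this to a base of $S$ and using compactness, we get a countable set which meets the closure of every basic open set. By Maharam's theorem, we may assume that $\mathcal B$ consists of sets of positive measure in $2^I$, where $I=2^\omega$.

Let $\rho_l:I\to2^l$ be the restriction map. Suppose that a clopen set $C\subset2^I$ depends only on the coordinates in a finite set $F$, and that $\rho_l$ is injective on $F$. Put
\[C^{[l]}=\big\{y\in2^{2^l}:y\circ\rho_l\in C\big\}.\]
On the sets depending only on $F$, this operation preserves measure and Boolean operations. Define decreasing sequences of positive numbers by
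\[\delta_0=\tfrac12,\qquad\delta_{n+1}=\tfrac12\,\delta_n^{\,c(n+2)},\qquad\varepsilon_n=\frac{\delta_{n+1}}{2(n+2)}.\]
For $B\in\mathcal B$, choose clopen sets $B_n$ with $\PP(B\triangle B_n)\le\varepsilon_n$, depending on finite sets $F_n(B)\subset I$ which increase with $n$. Since $|\mathcal B|<\mathfrak b$, there is an increasing sequence $(l_n)$ such that, for each $B$ and almost all $n$, the map $\rho_{l_n}$ is injective on $F_n(B)$. For these $n$ put $\widehat B_n=B_n^{[l_n]}$. Since $|\mathcal B|<\addN$, there are sets $\Phi(n)$ with $|\Phi(n)|\le n+1$ such that, for each $B$, we have $\widehat B_n\in\Phi(n)$ for almost all $n$.

Thus $\mathcal B$ is a countable union of families $\mathcal Y$, each having an $m$ such that:
\begin{itemize}
\item $\PP(B)\ge2\delta_m$ for all $B\in\mathcal Y$;
\item $\widehat B_n$ is defined and belongs to $\Phi(n)$ for all $B\in\mathcal Y$ and $n\ge m$;
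\item $\widehat B_m$ is the same for all $B\in\mathcal Y$.
\end{itemize}
Fix a nonempty such $\mathcal Y$ and put $W_n=\bigcap_{B\in\mathcal Y}\widehat B_n$. We claim that $\PP(W_n)\ge\delta_n$ for $n\ge m$. For $n=m$ we have $\PP(W_m)\ge2\delta_m-\varepsilon_m\ge\delta_m$. Assume the claim for $n$. Choose $B^1,\dots,B^w\in\mathcal Y$, with $w\le n+2$, such that $W_{n+1}=\bigcap_i\widehat B^i_{n+1}$. Choose right inverses $\theta_i:2^{l_n}\to2^{l_{n+1}}$ of the restriction map with $\theta_i(z|l_n)=z|l_{n+1}$ for $z\in F_n(B^i)$. If $y\circ\theta_i\in W_n$, then $y\circ\theta_i\in\widehat B^i_n$, that is, $y\in(B^i_n)^{[l_{n+1}]}$. This last set differs from $\widehat B^i_{n+1}$ by a set of measure at most $2\varepsilon_n$. Lemma~\ref{lem:sections} therefore gives
\[\PP(W_{n+1})\ge\delta_n^{\,c(n+2)}-2(n+2)\varepsilon_n=\delta_{n+1},\]
proving the claim.

Finally, let $B^1,\dots,B^w\in\mathcal Y$ be arbitrary and take $n\ge\max\{m,w\}$. Choose right inverses $\theta_i:2^{l_n}\to I$ of $\rho_{l_n}$ whose ranges contain the respective sets $F_n(B^i)$. If $y\in2^I$ and $y\circ\theta_i\in W_n$, then $y\in B^i_n$. By Lemma~\ref{lem:sections} again,
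\[\PP(B^1\cap\dots\cap B^w)\ge2\delta_{n+1}-w\varepsilon_n>0.\]
So $\mathcal Y$ is centered.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Corson}]
Suppose that $\Extc{C(K)}=0$. In case~(b), $K$ is the support of a measure by Lemma~\ref{lem:support}, so it is ccc. Lemma~\ref{lem:dichotomy}, with $S=K$, and Proposition~\ref{prop:cardinals} give $\omega_1<\addN$. Then $K$ is separable by Proposition~\ref{prop:separable}, a contradiction.

In case~(a), every nonmetrizable closed $F\subset K$ contains a closed set of weight $\omega_1$. Indeed, closures of countable sets are metrizable, so we can choose $x_\alpha\in F\setminus\overline{\{x_\beta:\beta<\alpha\}}$ for $\alpha<\omega_1$. These points form a nonseparable set, so its closure is nonmetrizable, and it has weight at most $\omega_1$. By Lemma~\ref{lem:support}, some measure on $K$ has a nonmetrizable support $S$. The space $S$ is ccc, and it is nonseparable because $K$ is monolithic. Lemma~\ref{lem:dichotomy} and Proposition~\ref{prop:cardinals} again give $\omega_1<\addN$.

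Since $C(S)$ is nonseparable, it has a closed unital subalgebra of density $\omega_1$. So there is a continuous surjection $\pi:S\to S'$ onto a compact space of weight $\omega_1$. The space $S'$ is the support of the image measure, so it is separable by Proposition~\ref{prop:separable}. Hence $S'=\pi[\overline D]$ for some countable $D\subset S$. But $\overline D$ is metrizable, and then so is $S'$, a contradiction.
\end{proof}

\section{The Valdivia case}\label{sec:Valdivia}

We use two known facts; see \cite{Kalenda}. The closure of an open subset of a Valdivia compactum is Valdivia. If $L$ is Valdivia, then $C(L)$ has a Markushevich basis, that is, a biorthogonal system whose vectors span a dense subspace and whose functionals separate points. Once normalized, these functionals form a weak*-null family. For infinite $L$, this family has cardinality $w(L)$ and defines an injective bounded operator $C(L)\to c_0(w(L))$.

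\begin{teo}\label{thm:Valdivia}
If $K$ is a Valdivia compactum with $\Extc{C(K)}=0$, then $K$ is separable and $w(K)<\mg$. In particular, $\Extc{C(K)}\ne0$ for every Valdivia compactum of weight at least $\min\{\mathfrak p,\addN\}$.
\end{teo}
\begin{proof}
We may assume that $K$ is nonmetrizable. By \cite[Proposition~2]{Castillo}, $K$ is ccc. Embed $K$ in $\R^I$ with $K\cap\Sigma(I)$ dense, and take $k$ from Corollary~\ref{cor:CK}.

Let $\lambda\le w(K)$ have uncountable cofinality, and let $H$ be the set of points all of whose neighborhoods have weight at least $\lambda$. We show that $H$ is infinite, following \cite[Lemma~3.4]{CT}. A maximal disjoint family of open sets of weight less than $\lambda$ is countable. So its union $U$ has weight less than $\lambda$, and $K=\overline U\cup H$. The set $U$ has a dense subset of cardinality less than $\lambda$ contained in $\Sigma(I)$. Hence fewer than $\lambda$ coordinates are nonzero on $\overline U$, and $w(\overline U)<\lambda$. If $H$ were finite, we would get $w(K)<\lambda$.

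Choose open neighborhoods of $k+1$ points of $H$ with pairwise disjoint closures. These closures are Valdivia compacta of weight at least $\lambda$, so Corollary~\ref{cor:CK} yields $\Sep_k(\lambda)$. As $k$ does not depend on $\lambda$, we obtain $\Sep_k(w(K))$, using Lemma~\ref{lem:singular} if $w(K)$ has countable cofinality. Thus $w(K)<\mg\le\addN\le\mathfrak c$.

An almost disjoint family of size $w(K)$ embeds $c_0(w(K))$ in $\ell_\infty/c_0$. So there is an injective bounded operator $C(K)\to\ell_\infty/c_0$. By Lemma~\ref{lem:support} and Proposition~\ref{prop:separable}, $K$ is separable.
\end{proof}

We now prove a converse for weight $\omega_1$. A closed set $K\subset2^{\omega_1}$ is \emph{adequate} if $x\chi_Z\in K$ for all $x\in K$ and $Z\subset\omega_1$. Such a space is Valdivia, since its finitely supported points are dense. For $K=2^{\omega_1}$, the next result was proved in \cite{MP} under $\mathrm{MA}(\omega_1)$, also by amalgamating measures given on finite subalgebras.

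\begin{prop}\label{prop:converse}
If $\omega_1<\mg$, then $\Extc{C(K)}=0$ for every separable adequate $K\subset2^{\omega_1}$.
\end{prop}
\begin{proof}
Fix $k$ such that $\Sep_k(\omega_1)$ holds. By Proposition~\ref{prop:cardinals}, $\mathfrak p$ and $\mathfrak b$ exceed $\omega_1$. The formula $P_Zf(x)=f(x\chi_Z)$ defines norm-one projections on $C(K)$ with $P_ZP_{Z'}=P_{Z\cap Z'}$. For finite $F$, the range $E_F$ of $P_F$ is finite-dimensional, and $E=\bigcup_FE_F$ is a dense subspace. Let $T:C(K)\to\ell_\infty/c_0$ have norm at most $1$. Choose a linear, possibly unbounded, lifting $E\to\ell_\infty$ of $T|_E$, with coordinate functionals $v_n$.

Let $D$ be the countable set of rational combinations of Dirac measures at the points of a countable dense subset of $K$. Its restrictions to $E_F$ are dense in $E_F^*$. Consider the pairs $(s,F)$ with $s\in D^{<\omega}$ and $F\subset\omega_1$ finite. Let $(s',F')$ extend $(s,F)$ if $s'\supset s$, $F'\supset F$ and $\Vert(s'(n)-v_n)|_{E_F}\Vert<1/(n+1)$ for $|s|\le n<|s'|$. This poset is $\sigma$-centered, and in any condition both $s$ and $F$ can be enlarged. Since $\omega_1<\mathfrak p$, we obtain $u_n\in D$ such that
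\[Tf=(u_n(f))_n+c_0\qquad(f\in E).\]
Call $Z\subset\omega_1$ \emph{$n$-good} if $\Vert u_n\circ P_Z\Vert\le2$. Subsets of $n$-good sets are $n$-good. Since $\Vert T\Vert\le1$ and $E_F$ is finite-dimensional, each finite $F$ is $n$-good for almost all $n$.

We construct finite sets $F_\beta(n)\subset\omega_1$, for $\beta<\omega_1$ and $n\in\omega$, such that:
\begin{itemize}
\item $\beta\in F_\beta(n)$;
\item if $\alpha<\beta$, then $F_\alpha(n)\subset F_\beta(n)$ for almost all $n$;
\item for each finite $G$, the set $F_\beta(n)\cup G$ is $n$-good for almost all $n$.
\end{itemize}
Put $F_0(n)=\{0\}$. For $\beta>0$, take a nondecreasing sequence $(\beta_i)$ with $\sup_i(\beta_i+1)=\beta$. For finite $G$, choose $h_G(i)$ such that $F_{\beta_i}(n)\cup\{\beta\}\cup G$ is $n$-good for $n\ge h_G(i)$. As $\omega_1<\mathfrak b$, there is a strictly increasing sequence $(m_i)$ eventually dominating every $h_G$ and such that $F_{\beta_{i'}}(n)\subset F_{\beta_i}(n)$ for $i'\le i$ and $n\ge m_i$. Put $F_\beta(n)=F_{\beta_i}(n)\cup\{\beta\}$ for $m_i\le n<m_{i+1}$, and $F_\beta(n)=\{\beta\}$ for $n<m_0$.

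For each $n$, declare $\alpha$ and $\alpha'$ equivalent if $x(\alpha)=x(\alpha')$ for every $x$ in the finite support of $u_n$. There are finitely many classes. Let $Z_\beta(n)$ be the union of those which meet $F_\beta(n)$. Two points of the support agree on $Z_\beta(n)$ if and only if they agree on $F_\beta(n)$. Hence $\Vert u_n\circ P_{Z_\beta(n)}\Vert=\Vert u_n\circ P_{F_\beta(n)}\Vert$, and $Z_\beta(n)$ is $n$-good for almost all $n$.

Let $\Lambda_n$ consist of the $n$-good unions of classes, two being adjacent if neither contains the other. Lemma~\ref{lem:graph}, applied to the sequences $Z_\beta$, gives sets $V_n$. Let $Z^1,\dots,Z^q$ be the maximal elements of $V_n$, so that $q\le k$, and put
\[\nu_n=u_n\circ\Big(\mathrm{Id}-\prod_{i=1}^q(\mathrm{Id}-P_{Z^i})\Big).\]
Expanding the product gives $\Vert\nu_n\Vert\le2(2^k-1)$. Also, $\nu_n(f)=u_n(f)$ whenever $P_{Z^i}f=f$ for some $i$. If $f\in E_F$ and $F\subset\beta$, then for almost all $n$ we have $F\subset Z_\beta(n)\in V_n$, and so $\nu_n(f)=u_n(f)$. By density of $E$, the operator $f\mapsto(\nu_n(f))_n$ lifts $T$.
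\end{proof}

\begin{cor}\label{cor:exact}
The following are equivalent:
\begin{itemize}
\item[(i)] $\Extc{C(K)}\ne0$ for every nonmetrizable Valdivia compactum $K$;
\item[(ii)] $\Extc{C(2^{\omega_1})}\ne0$;
\item[(iii)] $\mg=\omega_1$, that is, for every $k$ there are $k+1$ orthogonal families of cardinality at most $\omega_1$ which are not separated.
\end{itemize}
In particular, {\rm(i)} holds if $\addN=\omega_1$ or $\mathfrak p=\omega_1$.
\end{cor}
\begin{proof}
The space $2^{\omega_1}$ is nonmetrizable, separable and adequate. So (i) implies (ii), and (ii) implies (iii) by Proposition~\ref{prop:converse}. Theorem~\ref{thm:Valdivia} shows that (iii) implies (i). The last assertion follows from Proposition~\ref{prop:cardinals}.
\end{proof}

\begin{rem}
Theorem~\ref{thm:Valdivia} gives $\Extc{C(2^\kappa)}\ne0$ for all $\kappa\ge\mg$. We have proved that $\Extc{C(2^\kappa)}=0$ for uncountable $\kappa<\mg$ only when $\kappa=\omega_1$, and we do not know whether this holds for larger $\kappa$.
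\end{rem}

Theorems~\ref{thm:Corson} and~\ref{thm:Valdivia} show that $\Extc{C(K)}=0$ implies separability of $K$ for monolithic compacta, Valdivia compacta and compacta of weight $\omega_1$. We have not been able to settle the general case, where we lack a way to construct enough operators from $C(K)$ to $\ell_\infty/c_0$.

\begin{question}
Is it provable in ZFC that $\Extc{C(K)}\ne0$ for every nonseparable compact space $K$?
\end{question}

\end{document}
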